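\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{Equitable Voting by Dictionary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartholdi, Hann-Caruthers, Josyula, Tamuz and Yariv showed that an equitable, neutral and positively responsive rule for $n$ voters can have a winning coalition of at most $2\lceil\sqrt n\,\rceil-1$ members, and that no equitable rule has one with fewer than $\sqrt n$. We give a simpler proof. The voters sit at a round table, each side reads the ballots from the seat that suits it best, and the better reading in dictionary order wins. This rule needs no fallback to majority, and its axioms are verified without case analysis. For the lower bound we use a known double count, which requires no group theory.
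\end{abstract}

\section{Introduction}

Equal treatment of voters is commonly expected to keep power out of the hands of a few. \citet{may} confirmed this expectation for anonymous rules: with two alternatives, anonymity, neutrality and positive responsiveness leave only majority rule. \citet{bhjty}, henceforth BHJTY, replace anonymity by \emph{equity}, which asks only that any voter can be moved to any other's position by a symmetry of the rule.\footnote{The condition was studied earlier by \citet{isbell} and \citet{packel}.} Their main result is that about $2\sqrt n$ voters can then suffice to decide an election, while fewer than $\sqrt n$ never do. This paper reproves that result using a simpler rule.

For an illustration, seat sixteen voters at a round table. Suppose that those in seats $1,2,3,4,8,12,16$ support policy A, and that the other nine support B. Each side picks a starting seat and goes once around the table, writing $+$ for a supporter and $-$ for an opponent. The two words are compared at the first place where they differ, and $+$ beats $-$. The best that each side can do is
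\[
\begin{array}{ll}
\text{A, from seat 16:}&{+}{+}{+}{+}\;{+}{-}{-}{-}\;{+}{-}{-}{-}\;{+}{-}{-}{-}\\
\text{B, from seat 5:}&{+}{+}{+}{-}\;{+}{+}{+}{-}\;{+}{+}{+}{-}\;{-}{-}{-}{-}
\end{array}
\]
and so A wins with seven votes. We call this the \emph{best-reading rule}. It favors no seat and no side. It is responsive because an extra vote strictly improves every reading of one side and strictly worsens every reading of the other. Apart from exhibiting a small coalition, that is the whole existence proof.

What does this save? The constructions of BHJTY have two stages: they look for a decisive pattern of votes, and turn to majority when there is none. Responsiveness must then be checked within each stage and in passing from one to the other. This step needs care. Their proof uses the \emph{longest-run rule}, which, as they define it, is not positively responsive (see \S\ref{sec:run}).

Their theorem survives, and the shortest complete proof we can assemble from the literature goes through their Lemma~1. One shows that the rotations of a small coalition intersect pairwise. One lets any unanimous rotation decide, with majority deciding otherwise. One then checks that this is well defined, and proves responsiveness by cases. The best-reading rule dispenses with the intersecting family, the consistency check, the second stage and the cases.

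Our contribution is this rule and its verification. The round table and the shape of the coalition are taken from BHJTY, who credit the longest-run rule to Elchanan Mossel. Both also appear in \citet[\S\S3--4]{ekn}.\footnote{Another close relative is Wieder's CycleRun function, which settles ties between longest runs by further tests; see \citet{dftww}. Representing a cyclic word by its lexicographically extreme rotation is a standard device in combinatorics. In voting, \citet{xia} breaks ties by a related use of most favorable permutations of the alternatives. We are not aware of an earlier use of the best-reading rule for the present theorem.} We claim no novelty for the lower bound. BHJTY derive it from the Orbit-Stabilizer Theorem. We instead count coalitions, as is standard for regular intersecting families.\footnote{For families with a transitive symmetry group, the bound is in \citet{cfk} and \citet[Proposition~2.1]{ekn}. For regular families of $k$-sets, the slightly stronger bound $n\le k^2-k+1$ is due to Lov\'asz and to \citet{furedi}; see \citet{ik}. That equity places all voters in equally many winning coalitions of each size is also noted by \citet{dmt}.} Both proofs below are self-contained.

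\section{The Model}

\subsection{Voting Rules}

We work in the setting of BHJTY. There is a set $V$ of $n\ge1$ voters. A \emph{profile} is a map $\phi\colon V\to\{-1,0,1\}$, where $\pm1$ are the alternatives and $0$ is abstention. A \emph{voting rule} $f$ assigns to each profile an outcome in $\{-1,0,1\}$, where $0$ is a tie. Write $\phi>\phi'$ if $\phi(v)\ge\phi'(v)$ for all $v$ and $\phi\ne\phi'$.

The rule is \emph{neutral} if $f(-\phi)=-f(\phi)$ for all $\phi$. It is \emph{positively responsive} if $\phi>\phi'$ and $f(\phi')\ge0$ together imply $f(\phi)=1$.

\subsection{Equitable Voting Rules}

An \emph{automorphism} of $f$ is a permutation $\sigma$ of $V$ with $f(\phi\circ\sigma)=f(\phi)$ for all $\phi$.

\begin{definition}
A rule is \emph{equitable} if each voter can be sent to each other voter by one of its automorphisms.
\end{definition}

\subsection{Winning Coalitions}

A set $W\subseteq V$ is a \emph{winning coalition} if, for both $x=1$ and $x=-1$, the outcome is $x$ whenever all members of $W$ vote $x$. Any two winning coalitions meet, since otherwise they could impose opposite outcomes at the same profile.

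\section{Winning Coalitions for Equitable Voting Rules}

This section states the two halves of the result of BHJTY and defines our rule. The proofs are in Appendix~\ref{sec:proofs}.

\subsection{Winning Coalitions of Order $\sqrt n$}

\begin{theorem}\label{thm:upper}
For each $n\ge1$, some equitable, neutral and positively responsive rule for $n$ voters has a winning coalition with at most $2\lceil\sqrt n\,\rceil-1$ members.
\end{theorem}

Supersets of winning coalitions are winning, so the size can be made exactly $2\lceil\sqrt n\,\rceil-1$ whenever there are that many voters, that is, for all $n\ne2$.

Number the voters $1,\dots,n$, with labels taken modulo $n$. The \emph{reading} of $\phi$ from seat $t$ is the word
\[
r_t(\phi)=\bigl(\phi(t),\phi(t+1),\dots,\phi(t+n-1)\bigr).
\]
For distinct words $u,u'$ of length $n$, write $u\succ u'$ if $u$ has the larger entry at the first place where they differ. This is the dictionary order, which is a total order. Let $b(\phi)$ be the largest of the $n$ readings of $\phi$.

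\begin{definition}
The \emph{best-reading rule} sets $f(\phi)$ equal to $1$, $0$ or $-1$ according as $b(\phi)$ is larger than, equal to, or smaller than $b(-\phi)$.
\end{definition}

Under this rule, about $\sqrt n$ adjacent voters can give their own side a long opening string of ones. About $\sqrt n$ more, spread around the table, can deny such an opening to the other side. The second theorem shows that no equitable rule improves on this by more than a factor of about two.

\begin{theorem}\label{thm:lower}
If $W$ is a winning coalition of an equitable rule for $n$ voters, then $|W|\ge\sqrt n$.
\end{theorem}

Neither neutrality nor responsiveness is assumed here. The idea is that each voter belongs to a fraction $k/n$ of the winning coalitions of size $k=|W|$, while the $k$ members of $W$ between them belong to all of these coalitions.

\subsection{Comparison with the Longest-Run Rule}\label{sec:run}

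A \emph{run} is a block of adjacent voters who cast the same nonzero vote. The longest-run rule follows a run that is strictly longer than all others if there is one, and follows majority if there is not.\footnote{We use the definition in \S3.1 of the arXiv version of BHJTY.} Writing $\pm$ for $\pm1$, consider the following profiles of twelve voters:
\begin{align*}
\phi'&=(+,+,-,+,\,0\,,-,0,-,0,-,0,-),\\
\phi&=(+,+,-,+,+,-,0,-,0,-,0,-).
\end{align*}
At $\phi'$ the unique longest run is $\{1,2\}$, and the outcome is $1$. At $\phi$ this run is matched by $\{4,5\}$, so majority applies and selects $-1$ by five votes to four. Thus voter $5$ defeats alternative $1$ by supporting it.

One can repair this by comparing the longest run of each side and using majority when their lengths agree, but two stages and a case analysis remain. The best-reading rule also prefers the side with the longer run, since $b(\phi)$ opens with a longest run of ones. When the lengths agree, it simply reads on.

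\section{Conclusions}

Small winning coalitions can be reconciled with neutrality and responsiveness by a single comparison. Each side receives a score that is unchanged by rotations and strictly increasing in every vote for that side, and the higher score wins. Every score of this kind yields the three axioms. The net vote count is one such score, and gives majority rule. The best reading is another, and gives winning coalitions of the smallest order that equity permits.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
Let $f$ be the best-reading rule. It is neutral, since negating $\phi$ exchanges the two words being compared. It is equitable, since rotating a profile does not change its set of readings, and rotations send any voter to any other.

If $\phi>\phi'$, then $r_t(\phi)\succ r_t(\phi')$ for every $t$, and so $b(\phi)\succ b(\phi')$. The same applies to $-\phi'>-\phi$. Hence, if also $f(\phi')\ge0$, then
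\[
b(\phi)\succ b(\phi')\succeq b(-\phi')\succ b(-\phi),
\]
and $f(\phi)=1$. So $f$ is positively responsive.

Let $m=\lceil\sqrt n\,\rceil$, so that $m\le n\le m^2$, and let
\[
W=\{1,2,\dots,m\}\cup\{m,2m,\dots,m^2\}\pmod n.
\]
Then $|W|\le2m-1$. Suppose that all of $W$ votes $1$. The reading $r_1(\phi)$ opens with $m$ ones. No reading of $-\phi$ does, because for $1\le t\le n$ the seats $t,\dots,t+m-1$ include the member $m\lceil t/m\rceil$ of $W$. Hence $f(\phi)=1$. By neutrality $W$ can also impose $-1$, so it is winning.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Let $k=|W|$, and let $N\ge1$ be the number of winning coalitions of size $k$. Every automorphism $\sigma$ permutes these coalitions: if $S$ is winning and $\phi$ equals $x\in\{-1,1\}$ on $\sigma(S)$, then $f(\phi)=f(\phi\circ\sigma)=x$. By equity, all voters therefore lie in the same number $d$ of them, and counting memberships gives $nd=kN$. Each of the $N$ coalitions meets $W$, so
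\[
N\le kd=\frac{k^2N}{n}.
\]
Thus $k^2\ge n$.
\end{proof}

\end{document}
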